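\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\codim}{\operatorname{codim}}
\numberwithin{equation}{section}

\title{Bernstein's Lethargy Theorem for $s$-numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oikhberg asked whether the approximation numbers of an operator between two given infinite dimensional Banach spaces can always be prescribed up to a constant factor. We show that they can, with a factor arbitrarily close to $1$. Thus, every pair of infinite dimensional Banach spaces is a Bernstein pair. We also solve the exact problem: a sequence occurs as the sequence of approximation numbers for every such pair if and only if it tends to zero, and decreases strictly as long as it is positive. The same results hold for Gelfand and Kolmogorov numbers. The main tool is a version of Dvoretzky's Theorem for infinite dimensional compact ellipsoids.
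\end{abstract}

\maketitle

\section{Introduction, and an outline of the results}

Let $X$ and $Y$ be infinite dimensional Banach spaces over $\K=\R$ or $\C$, let $\B(X,Y)$ be the space of bounded operators between them, and let $A_n$ be the set of operators of rank at most $n$. The sets $A_n$ increase, are stable under multiplication by scalars, and satisfy $A_n+A_n\subset A_{2n}$. They therefore form an {\it approximation scheme} in the closure of their union, which is the space of {\it approximable} operators. For subsets $A$ and $K$ of a normed space, put $E(x,A)=\inf_{a\in A}\|x-a\|$ and $E(K,A)=\sup_{x\in K}E(x,A)$. The closed unit ball of $X$ is $B(X)$. With $T\in\B(X,Y)$ and $n\in\N=\{1,2,\ldots\}$ one associates:
\begin{itemize}
\item[$(i)$] the {\it approximation number} $a_n(T)=E(T,A_{n-1})$;
\item[$(ii)$] the {\it Gelfand number} $c_n(T)=\inf\|T|_M\|$, where $M$ runs over the closed subspaces of $X$ with $\codim M<n$;
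\item[$(iii)$] the {\it Kolmogorov number} $d_n(T)=\inf E(T(B(X)),L)$, where $L$ runs over the subspaces of $Y$ with $\dim L<n$;
\item[$(iv)$] the {\it absolute} (or {\it symmetrized}) {\it number} $t_n(T)=d_n(J_YT)$, where $J_Y$ is the canonical isometry of $Y$ into $\ell_\infty(B(Y^*))$.
\end{itemize}
Each of these {\it $s$-numbers} is a $1$-Lipschitz function of $T$, and
\begin{equation}\label{order}
t_n(T)\leq\min\{c_n(T),d_n(T)\}\leq\max\{c_n(T),d_n(T)\}\leq a_n(T)
\end{equation}
(see \cite[Chapter 2]{CS} or \cite[Chapter 11]{Pie}). The symbol $\{\alpha_n\}\searrow0$ stands for a non-increasing sequence with limit $0$. Such a sequence is allowed to vanish from some point on.

The Lethargy Theorem of S.~N.~Bernstein \cite{Be} says that the errors of best approximation by a strictly increasing chain of finite dimensional subspaces of a Banach space can form any sequence $\{\alpha_n\}\searrow0$. We are concerned with the same inverse problem for the scheme $(A_n)$, which is neither linear nor boundedly compact. If $X$ and $Y$ are Hilbert spaces, a diagonal operator solves it. For other spaces, the following terminology is used (see \cite{AL} and \cite[Section 4]{Ak}).

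\begin{definition}
The pair $(X,Y)$ is a {\it Bernstein pair} if, for every positive sequence $\{\alpha_n\}\searrow0$, there exist $T\in\B(X,Y)$ and a constant $C$ such that $\alpha_n\leq a_n(T)\leq C\alpha_n$ for all $n$. It is an {\it exact Bernstein pair} if $C=1$ is always possible.
\end{definition}

The subject goes back to a 1976 paper of Hutton, Morrell and Retherford \cite{HMR}. They found many Bernstein pairs, among them $(X,X)$ for $X$ with a basis. They also obtained $C=1+\varepsilon$ after replacing $X$ and $Y$ by suitable infinite dimensional subspaces. Aksoy and Lewicki \cite{AL} exhibited classes of exact Bernstein pairs, using diagonal operators. For the scale of Bernstein numbers, Plichko \cite{Pl} obtained two-sided estimates when $X$ contains uniformly complemented copies of $\ell_2^n$.

For arbitrary pairs, Almira and Oikhberg \cite{AO1} proved that the inequalities $a_n(T)\geq\alpha_n$ can always be satisfied by an approximable $T$. The strongest general result known to us is due to Oikhberg \cite[Theorem 1.1]{Oi}.

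\begin{theorem}[Oikhberg]\label{known}
For any infinite dimensional Banach spaces $X$ and $Y$, and any $\{\alpha_n\}\searrow0$, there exists $T\in\B(X,Y)$ such that
$$
\alpha_n/9\leq t_n(T)\leq a_n(T)\leq3\alpha_{\lceil n/6\rceil}\qquad(n\in\N).
$$
\end{theorem}

Because of the change of index, the ratio of the two bounds may grow arbitrarily fast. It is asked in \cite[Section 1]{Oi} whether one can have $\alpha_n\leq a_n(T)\leq C\alpha_n$ with a fixed constant $C$. This question, and that of the equalities $a_n(T)=\alpha_n$, are raised again in the survey \cite[Section 4]{Ak}. One obstruction to equality is known: for some pairs, $a_2(T)<a_1(T)$ for every non-zero compact $T$ \cite[Proposition 1.3]{Oi}.

In this paper we answer both questions. For any $X$, $Y$ and $\{\alpha_n\}$ as above, and any positive numbers $\varepsilon_n$, we find $T$ with
$$
\alpha_n\leq t_n(T)\leq a_n(T)\leq(1+\varepsilon_n)\alpha_n\qquad(n\in\N)
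$$
(Theorem~\ref{pairs}). If $\{\alpha_n\}$ has no repeated positive terms, we obtain $a_n(T)=\alpha_n$ for all $n$. No other sequence is attained for every pair of spaces (Theorem~\ref{characterization}).

Our strategy has parallels in the work of Almira and Oikhberg on lethargy in subspaces \cite{AO2}. They look for a poorly approximable element in a subspace which is {\it far} from the scheme, meaning that the deviations of its unit sphere from the sets of the scheme are bounded below. Such subspaces are detected by the lemma of Krein, Krasnoselskii and Milman, or by local theory \cite[Lemma 4.1, Theorem 7.8]{AO2}. They also run Bernstein's compactness argument inside a given subspace, and reduce approximation by rank in Schatten spaces to a problem about sequences by passing to diagonal operators \cite[Theorem 4.3, Proposition 7.9]{AO2}. A general pair $(X,Y)$ has no diagonal operators, so we construct a substitute. It is the subspace of all products $VDU$, where $U:X\to\ell_2$ and $V:\ell_2\to Y$ are fixed, and $D$ is diagonal. For decreasing diagonals, we determine the distance from $VDU$ to each $A_n$ with an accuracy chosen in advance.

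The operators $U$ and $V$ come from Section~\ref{sec_ell}, where we prove a version of Dvoretzky's Theorem for compact ellipsoids (Theorem~\ref{ellipsoid}). Its proof applies Bernstein's argument to the span of independent Gaussian vectors.

Section~\ref{sec_pairs} contains the estimates for $VDU$ (Proposition~\ref{diagonal}), and the answer to Oikhberg's question. In the spirit of \cite{AO2}, the operator can be chosen in a prescribed subspace of tensor product form.

In Section~\ref{sec_exact} we remove the errors by a fixed point argument (Theorem~\ref{exact}), and show that repeated terms cannot be allowed (Proposition~\ref{no_ties}). Section~\ref{sec_more} gives applications to operator ideals, and to functions of two variables.

In what follows, $|\cdot|$ denotes the norm of $\ell_2$, and $(e_i)$ its canonical basis. We write $P_n$ for the orthogonal projection onto $\ell_2^n=\mathrm{span}[e_1,\ldots,e_n]$, and set $P_0=0$. For subspaces $X_1\subset X^*$ and $Y_1\subset Y$, we let $\Sigma_n=\Sigma_n(X_1,Y_1)$ be the set of sums of $n$ operators of the form $x^*\otimes y:x\mapsto\langle x^*,x\rangle y$, with $x^*\in X_1$ and $y\in Y_1$. In particular, $\Sigma_0=\{0\}$. The union of these sets is $X_1\otimes Y_1$, and its closure is taken in $\B(X,Y)$. Note that $a_n(T)\leq E(T,\Sigma_{n-1})$.

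\section{Compact ellipsoids in Banach spaces}\label{sec_ell}

This section shows that every infinite dimensional Banach space admits an operator from $\ell_2$ which imitates a given compact diagonal operator. It is essential for the applications that the errors $\eta_n$ below may tend to zero as fast as we wish.

\begin{theorem}\label{ellipsoid}
Suppose $Y$ is an infinite dimensional Banach space, $\{\gamma_n\}\searrow0$ is a sequence in $(0,1]$, and $(\eta_n)$ is a sequence of positive numbers. Then there exists $V\in\B(\ell_2,Y)$ such that, for every $n\in\N$:
\begin{enumerate}
\item $\|V(I-P_{n-1})\|\leq\gamma_n+\eta_n$.
\item $\|Vu\|\geq\gamma_n|P_nu|-\eta_n|u|$ for every $u\in\ell_2$.
\end{enumerate}
\end{theorem}

The operator will be a sum $\sum_kv_kG_k$, where the $G_k$ are independent Gaussian operators, and $G_k$ depends on the first $k$ coordinates of its argument. Independence makes the summands unconditional in the mean, even if $Y$ has no unconditional basic sequence. We then pass from the mean to a single realization by concentration, as in the proofs of Dvoretzky's Theorem by Milman and by Pisier (see \cite{MS} and \cite[Chapter 4]{Pis}). A different way of joining infinitely many almost Euclidean subspaces, which produces non-linear embeddings of locally finite sets, appears in \cite{COO}.

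A {\it standard Gaussian vector} in $\ell_2^M$ is one whose real coordinates are independent $N(0,1)$ variables. Here $\C^M$ is identified with $\R^{2M}$. We use two well known facts about such a vector $\xi$.
\begin{itemize}
\item[(G1)] If $\xi^{(1)},\ldots,\xi^{(k)}$ are independent copies of $\xi$, and $u\in\ell_2^k$, then $\sum_iu_i\xi^{(i)}$ is distributed as $|u|\xi$.
\item[(G2)] If $f$ is a real $L$-Lipschitz function on $\ell_2^M$, then the variance of $f(\xi)$ is at most $L^2$. This follows from the Gaussian Poincar\'e inequality \cite[Section 3.7]{BLM}.
\end{itemize}

Two lemmas are needed. The first supplies Gaussian vectors with strongly concentrated norms.

\begin{lemma}\label{flat}
If $\dim Y=\infty$ and $\sigma>0$, there exist $M\in\N$ and $w\in\B(\ell_2^M,Y)$ such that $\|w\|\leq\sigma$ and $\Ex\|w\xi\|=1$, where $\xi$ is a standard Gaussian vector in $\ell_2^M$.
\end{lemma}

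\begin{proof}
By Dvoretzky's Theorem \cite{Dv,MS}, valid over both fields, for each $M$ there exists $w_0:\ell_2^M\to Y$ with $|u|\leq\|w_0u\|\leq2|u|$ for all $u$. Let $w=w_0/\Ex\|w_0\xi\|$. Then $\|w\|\leq2/\Ex|\xi|$, which tends to $0$ as $M\to\infty$.
\end{proof}

The second is Bernstein's Theorem for the span of independent vectors. We prove it by the usual backward construction (compare \cite[Theorem 4.3]{AO2}).

\begin{lemma}\label{weights}
Suppose $(g_k)$ are independent symmetric random vectors, each with values in a finite dimensional subspace of $Y$, and $\Ex\|g_k\|=1$. Let $\{\gamma_n\}$ be as in Theorem~\ref{ellipsoid}.
\begin{enumerate}
\item If $0\leq b_k\leq b_k'$, then $\Ex\|\sum_kb_kg_k\|\leq\Ex\|\sum_kb_k'g_k\|$ for finite sums.
\item There exist $v_1,v_2,\ldots\in[0,1]$ such that, whenever $n\leq m$,
\begin{equation}\label{tails}
\gamma_n-\gamma_{m+1}\leq\Ex\Big\|\sum_{k=n}^mv_kg_k\Big\|\leq\gamma_n .
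\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As a function of any one real coefficient, $\Ex\|\sum_kb_kg_k\|$ is even and convex, hence non-decreasing on $[0,\infty)$.

(2) Fix $N$. We choose non-negative numbers $v_{N,N},v_{N-1,N},\ldots,v_{1,N}$, in this order, so that
$$
\Ex\Big\|\sum_{k=n}^Nv_{k,N}g_k\Big\|=\gamma_n\qquad(1\leq n\leq N).
$$
Start with $v_{N,N}=\gamma_N$. For $n<N$, the continuous function $\lambda\mapsto\Ex\|\lambda g_n+\sum_{k=n+1}^Nv_{k,N}g_k\|$ equals $\gamma_{n+1}\leq\gamma_n$ at $0$, and tends to infinity with $\lambda$. Hence it takes the value $\gamma_n$ at some $v_{n,N}\geq0$.

By (1), $v_{n,N}\leq\gamma_n\leq1$. By (1) and the triangle inequality, the numbers $v_{k,N}$ satisfy \eqref{tails} for $n\leq m<N$. Let $N\to\infty$ along a subsequence on which $v_{k,N}$ converges for every $k$, and call the limits $v_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ellipsoid}]
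We first fix some parameters, which depend only on $(\gamma_n)$ and $(\eta_n)$. Pick $\delta_n>0$ with $8\delta_n\leq\eta_n$ and $\delta_{n+1}\leq\delta_n/2$. Pick integers $N_n\geq n$ with $\gamma_{N_n+1}\leq\delta_n$. Set $L_n=\sum_{k=1}^{N_n}k2^{k+2}$, and let $\mathcal{N}_n\subset B(\ell_2^{N_n})$ be a finite $(\delta_n/L_n)$-net of this ball. Finally, pick $\sigma_n>0$ so that $\sigma_{n+1}\leq\sigma_n/2$, and
\begin{equation}\label{sigma}
(N_n+1)\cdot\#\mathcal{N}_n\cdot\frac{4\sigma_n^2}{\delta_n^2}\leq2^{-n-2}.
\end{equation}

Apply Lemma~\ref{flat} with $\sigma=\sigma_k$ to obtain $w_k:\ell_2^{M_k}\to Y$. Let $\xi_k$ and $\xi_{ki}$ ($1\leq i\leq k$, $k\in\N$) be mutually independent standard Gaussian vectors in $\ell_2^{M_k}$. Put $g_k=w_k\xi_k$, and let $(v_k)$ be given by Lemma~\ref{weights}. Define random operators from $\ell_2$ to $Y$ by
$$
G_ku=\sum_{i=1}^ku_i\,w_k\xi_{ki},\qquad V_{n,m}=\sum_{k=n}^mv_kG_k,\qquad V_{1,0}=0 .
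$$
Note that $G_k=G_kP_k$, and $\Ex\|G_k\|\leq k$.

Fix $u\in B(\ell_2)$ and $y\in Y$. By (G1), the sequence $(G_ku)_k$ has the same joint distribution as $(|P_ku|g_k)_k$. Since $|P_nu|\leq|P_ku|\leq1$ for $k\geq n$, Lemma~\ref{weights} gives
\begin{equation}\label{mean_up}
\Ex\|V_{n,m}u\|\leq\gamma_n\qquad(m\geq n),
\end{equation}
and $\Ex\|V_{n,N_n}u\|\geq(\gamma_n-\delta_n)|P_nu|$. The random vector $z=V_{n,N_n}u$ is symmetric, and $2\|z\|\leq\|y+z\|+\|y-z\|$. Therefore,
\begin{equation}\label{mean_low}
\Ex\|y+V_{n,N_n}u\|\geq\Ex\|V_{n,N_n}u\|\geq\gamma_n|P_nu|-\delta_n .
\end{equation}
Furthermore, $\|y+V_{n,m}u\|$ is distributed as $\|y+\sum_{k=n}^mv_k|P_ku|\,w_k\xi_k\|$. The latter is a Lipschitz function of the standard Gaussian vector $(\xi_n,\ldots,\xi_m)$, with constant at most $\sum_{k\geq n}\sigma_k\leq2\sigma_n$. By (G2) and Chebyshev's inequality,
\begin{equation}\label{conc}
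\Prob\Big(\big|\,\|y+V_{n,m}u\|-\Ex\|y+V_{n,m}u\|\,\big|>\delta_n\Big)\leq\frac{4\sigma_n^2}{\delta_n^2}.
\end{equation}

For $n\in\N$ and $u\in\mathcal{N}_n$, consider the inequalities
\begin{equation}\label{on_net}
\begin{aligned}
\|V_{n,m}u\|&\leq\gamma_n+\delta_n\qquad(n\leq m\leq N_n),\\
\|V_{1,N_n}u\|&\geq\gamma_n|P_nu|-2\delta_n .
\end{aligned}
\end{equation}
Each of them fails with probability at most $4\sigma_n^2/\delta_n^2$. For the upper estimates, use \eqref{mean_up}, and \eqref{conc} with $y=0$. For the lower estimate, condition on $y=V_{1,n-1}u$, which is independent of $V_{n,N_n}u$, and use \eqref{mean_low} and \eqref{conc}. By \eqref{sigma}, the probability that \eqref{on_net} fails for some $n$ and some $u\in\mathcal{N}_n$ is at most $\sum_n2^{-n-2}=1/4$. By Markov's inequality, the probability that $\|G_k\|>k2^{k+2}$ for some $k$ is also at most $1/4$. From now on, we fix a realization for which neither happens.

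For $l\leq m\leq N_n$, we then have $\|V_{l,m}\|\leq L_n$ and $V_{l,m}=V_{l,m}P_{N_n}$. Given $u\in B(\ell_2)$, find $u'\in\mathcal{N}_n$ with $|P_{N_n}u-u'|\leq\delta_n/L_n$. Replacing $u$ by $u'$ changes each of $\|V_{l,m}u\|$ and $\gamma_n|P_nu|$ by at most $\delta_n$. Thus, \eqref{on_net} yields
\begin{align}
\|V_{n,m}\|&\leq\gamma_n+2\delta_n&&(n\leq m\leq N_n),\label{window_up}\\
\|V_{1,N_n}u\|&\geq\gamma_n|P_nu|-4\delta_n&&(u\in B(\ell_2)).\label{window_low}
\end{align}

It remains to control the terms with $k>N_n$. Fix $n$, and set $m_0=n$, $m_{j+1}=N_{m_j}+1$. For $j\geq1$, we have $\gamma_{m_j}\leq\delta_{m_{j-1}}$ and $2\delta_{m_j}\leq\delta_{m_{j-1}}$. By \eqref{window_up},
$$
\|V_{m_j,m}\|\leq2\delta_{m_{j-1}}\leq2^{2-j}\delta_n\qquad(m_j\leq m<m_{j+1}).
$$
Summing over $j\geq1$, we obtain
\begin{equation}\label{remainder}
\|V_{N_n+1,m}\|\leq4\delta_n\qquad(m>N_n).
\end{equation}
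Consequently, $\|V_{n,m}\|\leq\gamma_n+6\delta_n$ for all $m\geq n$, and the series $V=\sum_{k=1}^\infty v_kG_k$ converges in $\B(\ell_2,Y)$.

As $G_k(I-P_{n-1})=0$ for $k<n$, we have $\|V(I-P_{n-1})\|\leq\gamma_n+6\delta_n$. This proves (1). By \eqref{window_low} and \eqref{remainder}, $\|Vu\|\geq\gamma_n|P_nu|-8\delta_n$ whenever $|u|=1$. Part (2) follows by homogeneity.
\end{proof}

\begin{remark}
The choice $\gamma_1=\ldots=\gamma_n=1$ gives back the almost isometric embeddings of $\ell_2^n$ into $Y$. The assumption $\gamma_n\to0$ cannot be dropped. Indeed, if $\inf_n\gamma_n>0$ and $\eta_n\to0$, then (2) forces $V$ to be an isomorphic embedding of $\ell_2$.
\end{remark}

\section{Bernstein pairs}\label{sec_pairs}

Here we show that all pairs of infinite dimensional spaces are Bernstein pairs. In view of \eqref{order}, a single operator serves for the four scales at once.

\begin{theorem}\label{pairs}
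Suppose $X$ and $Y$ are infinite dimensional Banach spaces, $\{\alpha_n\}\searrow0$, and $(\varepsilon_n)$ is a sequence of positive numbers. Then there exists $T\in\B(X,Y)$ such that
$$
\alpha_n\leq t_n(T)\leq a_n(T)\leq(1+\varepsilon_n)\alpha_n\qquad(n\in\N).
$$
Moreover, if closed infinite dimensional subspaces $X_1\subset X^*$ and $Y_1\subset Y$ are given, then $T$ can be chosen in $\overline{X_1\otimes Y_1}$.
\end{theorem}

For instance, $T$ can be required to take values in $Y_1$, and to vanish on a given closed subspace of infinite codimension (let $X_1$ be its annihilator).

Both this theorem and the results of Section~\ref{sec_exact} rest on the next proposition. For $\theta=(\theta_n)\in c_0$, let $D_\theta$ be the operator on $\ell_2$ with $D_\theta e_n=\theta_ne_n$.

\begin{proposition}\label{diagonal}
Suppose $X_1\subset X^*$ and $Y_1\subset Y$ are closed infinite dimensional subspaces, $\{\gamma_n\}\searrow0$ is a sequence in $(0,1]$, and $(\kappa_n)$ is a sequence of positive numbers. Then there exist $U\in\B(X,\ell_2)$ and $V\in\B(\ell_2,Y)$ with the following property. For every $\theta=\{\theta_n\}\searrow0$, the operator $T_\theta=VD_\theta U$ belongs to $\overline{X_1\otimes Y_1}$, and, for every $n$,
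\begin{equation}\label{two_sided}
\gamma_n^2\theta_n-\kappa_n\theta_1\leq t_n(T_\theta)\leq E(T_\theta,\Sigma_{n-1})\leq(\gamma_n^2+\kappa_n)\theta_n .
\end{equation}
\end{proposition}

The lower bound uses the lemma of Krein, Krasnoselskii and Milman \cite[Lemma 1.19]{HMVZ}: if $F$ and $L$ are finite dimensional subspaces of a Banach space, and $\dim F>\dim L$, then some $f\in F$ satisfies $E(f,L)=\|f\|=1$. The complex case follows from the real one. This lemma was applied to absolute numbers in \cite{Oi}. We need a variant which tolerates an additive error.

\begin{lemma}\label{lower}
Suppose $T\in\B(X,Y)$, $R\in\B(X,\ell_2^n)$, $r\geq0$ and $\eta>0$ satisfy
$$
rB(\ell_2^n)\subset\overline{R(B(X))},\qquad|Rx|\leq\|Tx\|+\eta\|x\|\quad(x\in X).
$$
Then $t_n(T)\geq r-\eta$.
\end{lemma}

\begin{proof}
Let $\widetilde Y=\ell_\infty(B(Y^*))$, and fix a linear isometry $j:\ell_2^n\to\ell_\infty$. Equip $\widetilde Y\oplus X$ with the norm $\|(y,x)\|=\|y\|+\eta\|x\|$. The map $(J_YTx,x)\mapsto jRx$ is a contraction from a subspace of $\widetilde Y\oplus X$ to $\ell_\infty$. Applying the Hahn--Banach Theorem to each coordinate, we extend it to a contraction on the whole space. This gives $S_1\in\B(\widetilde Y,\ell_\infty)$ and $S_2\in\B(X,\ell_\infty)$ such that
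$$
jR=S_1J_YT+S_2,\qquad\|S_1\|\leq1,\qquad\|S_2\|\leq\eta .
$$
Let $L$ be a subspace of $\widetilde Y$ with $\dim L<n$. Since $\dim S_1(L)<n$, there exists a unit vector $h\in\ell_2^n$ with $E(jh,S_1(L))=1$. As $rh\in\overline{R(B(X))}$,
$$
r\leq\sup_{x\in B(X)}E(jRx,S_1(L))\leq\sup_{x\in B(X)}E(J_YTx,L)+\eta .
$$
Now take the infimum over $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{diagonal}]
Let $\eta_n=\min\{\gamma_n/2,\kappa_n/3\}$. Apply Theorem~\ref{ellipsoid} twice, with the same sequences $(\gamma_n)$ and $(\eta_n)$, to obtain $V:\ell_2\to Y_1$ and $W:\ell_2\to X_1$. Set $Ux=(\langle We_i,x\rangle)_{i\in\N}$. For finitely supported $u$,
\begin{equation}\label{adjoint}
\sum_iu_i(Ux)_i=\langle Wu,x\rangle .
\end{equation}
Hence $U$ maps $X$ into $\ell_2$, and $\|(I-P_{n-1})U\|\leq\|W(I-P_{n-1})\|\leq\gamma_n+\eta_n$. In particular, $\|U\|\leq2$, and
\begin{equation}\label{product}
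\|V(I-P_{n-1})\|\,\|(I-P_{n-1})U\|\leq(\gamma_n+\eta_n)^2\leq\gamma_n^2+\kappa_n .
\end{equation}

The operator $VD_\theta P_{n-1}U=\sum_{i<n}\theta_i\,We_i\otimes Ve_i$ belongs to $\Sigma_{n-1}$, and
\begin{equation}\label{factor}
T_\theta-VD_\theta P_{n-1}U=\big[V(I-P_{n-1})\big]\big[D_\theta(I-P_{n-1})\big]\big[(I-P_{n-1})U\big].
\end{equation}
The middle factor has norm $\theta_n$. Thus, $T_\theta\in\overline{X_1\otimes Y_1}$, and \eqref{product} yields the last inequality of \eqref{two_sided}. The middle inequality follows from \eqref{order}.

For the first inequality, we may assume that $\theta_1>0$. Let $R=\gamma_nP_nD_\theta U$. By Theorem~\ref{ellipsoid}(2), applied to $V$,
$$
|Rx|\leq\|T_\theta x\|+\eta_n|D_\theta Ux|\leq\|T_\theta x\|+2\eta_n\theta_1\|x\| .
$$
Put $r=\gamma_n(\gamma_n-\eta_n)\theta_n$. For $u\in\ell_2^n$, the same part of the theorem, applied to $W$, gives together with \eqref{adjoint}
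$$
\sup_{x\in B(X)}\Big|\sum_{i=1}^nu_i(Rx)_i\Big|=\gamma_n\|WD_\theta u\|\geq\gamma_n(\gamma_n-\eta_n)|D_\theta u|\geq r|u| .
$$
By separation, the closed absolutely convex set $\overline{R(B(X))}$ contains $rB(\ell_2^n)$. Lemma~\ref{lower} now shows that
$$
t_n(T_\theta)\geq r-2\eta_n\theta_1\geq\gamma_n^2\theta_n-3\eta_n\theta_1\geq\gamma_n^2\theta_n-\kappa_n\theta_1 .
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
If no subspaces are given, let $X_1=X^*$ and $Y_1=Y$. We may assume that $\alpha_1>0$, and that $(\varepsilon_n)$ is non-increasing. Then $\beta_n=(1+\varepsilon_n/2)\alpha_n$ satisfies $\{\beta_n\}\searrow0$. After scaling, $\beta_1=1$.

Let $\theta_n=\beta_n^{1/3}$. Pick a positive sequence $\{\gamma_n\}\searrow0$ with $\gamma_n=\theta_n$ whenever $\alpha_n>0$, so that $\gamma_n^2\theta_n=\beta_n$ for every $n$. Set $\kappa_n=\varepsilon_n\alpha_n/2$ if $\alpha_n>0$, and $\kappa_n=1$ otherwise. Let $T=T_\theta$ be given by Proposition~\ref{diagonal}. If $\alpha_n>0$, then \eqref{two_sided} and $\theta_n\leq\theta_1=1$ imply
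$$
\alpha_n=\beta_n-\kappa_n\leq t_n(T)\leq a_n(T)\leq\beta_n+\kappa_n=(1+\varepsilon_n)\alpha_n .
$$
If $\alpha_n=0$, then $\theta_n=0$, and \eqref{two_sided} gives $t_n(T)=a_n(T)=0$.
\end{proof}

\begin{remark}
Theorem~\ref{pairs} does not extend to Weyl, Chang or Hilbert numbers. By \cite[Proposition 1.2]{Oi}, these are $o(n^{-1/2})$ for every operator from $c_0$ to $\ell_1$.
\end{remark}

\section{Exact values of $s$-numbers}\label{sec_exact}

In this section we determine the sequences which can be attained exactly, whatever the spaces $X$ and $Y$ are.

\begin{theorem}\label{characterization}
Let $(s_n)$ be one of the scales $(a_n)$, $(c_n)$, $(d_n)$. For a sequence $(\alpha_n)$ of non-negative numbers, the following are equivalent:
\begin{itemize}
\item[$(a)$] For any infinite dimensional Banach spaces $X$ and $Y$, there exists $T\in\B(X,Y)$ such that $s_n(T)=\alpha_n$ for all $n$.
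\item[$(b)$] $\{\alpha_n\}\searrow0$, and $\alpha_{n+1}<\alpha_n$ whenever $\alpha_n>0$.
\end{itemize}
\end{theorem}

We prove $(b)\Rightarrow(a)$ in a more general form, which also covers absolute numbers and prescribed subspaces.

\begin{theorem}\label{exact}
Suppose $X_1\subset X^*$ and $Y_1\subset Y$ are closed infinite dimensional subspaces, and $s_1,s_2,\ldots$ are continuous functions on $\overline{X_1\otimes Y_1}$ satisfying
$$
t_n(T)\leq s_n(T)\leq E(T,\Sigma_{n-1}).
$$
If $(\alpha_n)$ is as in Theorem~\ref{characterization}$(b)$, then there exists $T\in\overline{X_1\otimes Y_1}$ such that $s_n(T)=\alpha_n$ for all $n$.
\end{theorem}

The point is that $U$ and $V$ in Proposition~\ref{diagonal} do not depend on $\theta$. Once the errors are smaller than the gaps in the sequence, they can be absorbed by moving $\theta$. Topological corrections of this type have been combined with Dvoretzky's Theorem before, to embed finite metric spaces isometrically \cite{Sh,Ki}.

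\begin{proof}
The case $\alpha_1=0$ is trivial, so let $\alpha_1>0$. Put $\tau_n=\alpha_1(\alpha_n/\alpha_1)^{1/3}$ for $n\geq1$, and $\tau_0=2\alpha_1$. Pick a positive sequence $\{\gamma_n\}\searrow0$ with $\gamma_n=(\alpha_n/\alpha_1)^{1/3}$ whenever $\alpha_n>0$. Then $\gamma_1=1$, and $\gamma_n^2\tau_n=\alpha_n$ for every $n\geq1$. Let
$$
\rho_n=\tfrac12\min\{\tau_{n-1}-\tau_n,\ \tau_n-\tau_{n+1}\}.
$$
By assumption, $\rho_n>0$ if $\alpha_n>0$, while $\rho_n=\tau_n=0$ if $\alpha_n=0$. Consider the set
$$
\mathcal{C}=\{\theta\in c_0:\ \tau_n-\rho_n\leq\theta_n\leq\tau_n+\rho_n\text{ for all }n\}.
$$
Since $\tau_n\to0$ and $\rho_n\to0$, it is a compact convex subset of the real space $c_0$, on which norm convergence and coordinatewise convergence coincide. As $\rho_n+\rho_{n+1}\leq\tau_n-\tau_{n+1}$, every $\theta\in\mathcal{C}$ satisfies $\{\theta_n\}\searrow0$. Moreover, $\theta_1\leq2\alpha_1$.

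Apply Proposition~\ref{diagonal}, with $\kappa_n=\gamma_n^2\rho_n/(2\alpha_1)$ if $\alpha_n>0$, and $\kappa_n=1$ otherwise. By \eqref{two_sided},
\begin{equation}\label{error}
|s_n(T_\theta)-\gamma_n^2\theta_n|\leq\gamma_n^2\rho_n\qquad(\theta\in\mathcal{C},\ n\in\N).
\end{equation}
Indeed, if $\alpha_n>0$, the left hand side is at most $\kappa_n\theta_1$. If $\alpha_n=0$, then $\theta_n=0$, hence $s_n(T_\theta)=0$.

For $\theta\in\mathcal{C}$, define $\Phi(\theta)$ by
$$
\Phi(\theta)_n=\tau_n+\theta_n-\gamma_n^{-2}s_n(T_\theta).
$$
By \eqref{error}, $\Phi$ maps $\mathcal{C}$ into itself. The map $\theta\mapsto T_\theta$ is continuous from $c_0$ to $\B(X,Y)$, so each coordinate of $\Phi$ is continuous. Therefore, $\Phi$ is continuous on $\mathcal{C}$. By Schauder's Fixed Point Theorem, $\Phi(\theta)=\theta$ for some $\theta\in\mathcal{C}$. For this $\theta$, and for every $n$, $s_n(T_\theta)=\gamma_n^2\tau_n=\alpha_n$.
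\end{proof}

For the converse, we must exclude a repetition at an arbitrary place in the sequence. For the first two approximation or Gelfand numbers, this was done with a different pair of spaces in \cite[Proposition 1.3]{Oi}.

\begin{proposition}\label{no_ties}
For every $T\in\B(\ell_2,\ell_1)$, we have $\lim_nc_n(T)=0$, and $c_{n+1}(T)<c_n(T)$ whenever $c_n(T)>0$.
\end{proposition}

\begin{proof}
By Pitt's Theorem, $T$ is compact, hence $c_n(T)\to0$. Write $Tx=((x|f_i))_{i\in\N}$, where $f_i\in\ell_2$, and $(\cdot|\cdot)$ is the inner product. Suppose $c=c_n(T)>0$. By compactness, there exists $m\in\N$ such that $\sum_{i>m}|(x|f_i)|\leq c|x|/2$ for all $x$.

Let $H\subset\ell_2$ be a closed subspace with $\codim H<n$, and let $Q$ be the orthogonal projection onto $H$. Then
$$
c\leq\|T|_H\|\leq\sum_{i=1}^m|Qf_i|+\frac c2,
$$
so $b=|Qf_k|\geq c/(2m)$ for some $k\leq m$. Put $h=Qf_k/b$, and $H'=\{x\in H:(x|h)=0\}$. Consider a unit vector $x\in H'$, and $\lambda,\mu\geq0$ with $\lambda^2+\mu^2=1$. We have $(x|f_k)=0$ and $(h|f_k)=b$. Using this in the $k$-th coordinate, and the triangle inequality in all the others, we get
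$$
\|T|_H\|\geq\frac{\|T(\mu x+\lambda h)\|+\|T(\mu x-\lambda h)\|}{2}\geq\mu\|Tx\|+\lambda b .
$$
Maximizing over $\lambda$, $\mu$ and $x$ yields $\|T|_H\|^2\geq\|T|_{H'}\|^2+b^2$. Since $\codim H'<n+1$,
$$
\|T|_H\|^2\geq c_{n+1}(T)^2+\frac{c^2}{4m^2}.
$$
The right hand side does not depend on $H$, hence $c_n(T)>c_{n+1}(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{characterization}]
$(b)\Rightarrow(a)$: By \eqref{order}, Theorem~\ref{exact} applies, with $X_1=X^*$ and $Y_1=Y$.

$(a)\Rightarrow(b)$: For Gelfand numbers, use Proposition~\ref{no_ties}. The same proposition handles approximation numbers, because $a_n(T)=c_n(T)$ when the domain of $T$ is a Hilbert space. Indeed, for $H$ and $Q$ as above, $T-TQ$ has rank less than $n$, and $\|TQ\|=\|T|_H\|$.

For Kolmogorov numbers, take $X=c_0$ and $Y=\ell_2$. If $L\subset\ell_2$ is finite dimensional, and $L^\perp$ is its annihilator, then $E(T(B(X)),L)=\|T^*|_{L^\perp}\|$. Hence $d_n(T)=c_n(T^*)$, and Proposition~\ref{no_ties} applies to $T^*\in\B(\ell_2,\ell_1)$.
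\end{proof}

\begin{remark}
By Proposition~\ref{no_ties}, the numbers $\varepsilon_n$ in Theorem~\ref{pairs} cannot be replaced by $0$. Note also that the operator in Theorem~\ref{characterization} may depend on the scale. We have not determined whether, under $(b)$, one can always achieve $a_n(T)=c_n(T)=d_n(T)=\alpha_n$ with a single $T$.
\end{remark}

\section{Additional consequences}\label{sec_more}

The operators constructed above factor through $\ell_2$, and their almost best approximants lie in $X_1\otimes Y_1$. We record one application of each fact.

For a Banach operator ideal $\mathcal{A}$ (see \cite{Pie}), let $a_n^{(\mathcal{A})}(T)=\inf\{\|T-S\|_{\mathcal{A}}:S\in A_{n-1}\}$.

\begin{corollary}\label{ideals}
Suppose a Banach operator ideal $\mathcal{A}$ contains the identity of $\ell_2$, and let $C=\|I_{\ell_2}\|_{\mathcal{A}}$. Then, under the assumptions of Theorem~\ref{pairs}, there exists $T\in\mathcal{A}(X,Y)$ such that
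$$
\alpha_n\leq a_n^{(\mathcal{A})}(T)\leq C(1+\varepsilon_n)\alpha_n\qquad(n\in\N).
$$
\end{corollary}

\begin{proof}
Take $T=T_\theta$ from the proof of Theorem~\ref{pairs}. It factors through $\ell_2$, hence belongs to $\mathcal{A}$. The ideal norm dominates the operator norm, which gives the lower estimate. By \eqref{product}, \eqref{factor} and the ideal property, $a_n^{(\mathcal{A})}(T)\leq C(\gamma_n^2+\kappa_n)\theta_n\leq C(1+\varepsilon_n)\alpha_n$.
\end{proof}

For $1<p<\infty$, the space $L_p(0,1)$ contains a complemented copy of $\ell_2$. Thus, Corollary~\ref{ideals} applies to the ideal of operators factoring through $L_p$ spaces. For that ideal, the previous upper bound was a multiple of $\alpha_{\lceil n/6\rceil}$ \cite[Theorem 1.4]{Oi}.

Our last statement concerns uniform approximation by sums of products.

\begin{corollary}
Suppose $K_1$ and $K_2$ are compact Hausdorff spaces, $F_i\subset C(K_i)$ $(i=1,2)$ are closed infinite dimensional subspaces, and $(\alpha_n)$ is as in Theorem~\ref{characterization}$(b)$. Then the closed span in $C(K_1\times K_2)$ of the products $\varphi(s)\psi(t)$, with $\varphi\in F_1$ and $\psi\in F_2$, contains a function $f$ such that, for every $n$,
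$$
\inf_{\varphi_i\in C(K_1),\ \psi_i\in C(K_2)}\ \max_{s,t}\Big|f(s,t)-\sum_{i<n}\varphi_i(s)\psi_i(t)\Big|=\alpha_n .
$$
\end{corollary}

\begin{proof}
Let $X=C(K_1)^*$, $Y=C(K_2)$, $X_1=F_1\subset X^*$, and $Y_1=F_2$. The formula $T_f\mu=\int f(s,\cdot)\,d\mu(s)$ defines a linear isometry $f\mapsto T_f$ from $C(K_1\times K_2)$ into $\B(X,Y)$. It carries the closed span in question onto $\overline{X_1\otimes Y_1}$. Denote the infimum above by $s_n(T_f)$. This function is $1$-Lipschitz, and $a_n(T_f)\leq s_n(T_f)\leq E(T_f,\Sigma_{n-1})$. It remains to apply Theorem~\ref{exact}.
\end{proof}

\end{document}
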